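\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal O}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title[Spectral data for orthogonal Higgs bundles]{A short proof of the Cayley and Langlands type\\ correspondences for orthogonal Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the Cayley--Hamilton theorem, we give a short proof of the theorem of Baraglia and Schaposnik which classifies $SO(p+q,p)$-Higgs bundles in regular Hitchin fibres by triples $(L,M,\tau)$. Both bundles come from one lemma on spectral curves, the extension data compares two descriptions of one quotient sheaf, and the inverse correspondence is a closed formula. As a by-product, one of the two genericity hypotheses of the theorem is removed.
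\end{abstract}

\maketitle

\section{Introduction}

Spectral curves turn questions about Higgs bundles on a compact Riemann surface $\Sigma$ into questions about bundles on covers of $\Sigma$. For the groups $SO(p+q,p)$ with $p,q\geq1$, Baraglia and Schaposnik \cite[\S5.3]{BS} showed how to do this with a $p$-fold cover $\bar S$ and a double cover $C$. A Higgs bundle $(V,W,\beta)$ in a regular Hitchin fibre corresponds to an orthogonal line bundle $L$ on $\bar S$, an equivariant orthogonal bundle $M$ on $C$, and a finite collection $\tau$ of isometries between lines. The purpose of this paper is to give a simpler proof of their result, which appears below as Theorem~\ref{main}. No result of \cite{BS} is used. The definitions, and the one fact about spectral curves that we need, are in Section~\ref{s:higgs}.
\smallbreak

\noindent{\bf The correspondences (Sections~\ref{s:cayley}--\ref{s:data}).}
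Let $\gamma$ be the transpose of $\beta:W\to V\otimes K$, and write the characteristic polynomial of $\gamma\beta$ as $P(\xi)=\xi R(\xi)+a_p$. Up to twists by the canonical bundle $K$, we obtain the data as follows:
\begin{itemize}
\item $L$ is the spectral bundle of $\gamma\beta$ acting on $W$.
\item $M$ is the spectral bundle of an operator on $\ker\gamma\oplus\coker\beta$. Its components are the natural map $\ker\gamma\to\coker\beta$ and the map $P(\beta\gamma)$ in the other direction.
\item $\tau$ is the identity map of $V/(\im\beta+\ker\gamma)$, a sheaf which can be computed from either $L$ or $M$.
\end{itemize}
The rest of the construction depends on the identity
\begin{equation}\label{CH}
P(\beta\gamma)=\beta R(\gamma\beta)\gamma+a_p .
\end{equation}
At the zeros of $a_p$ it says that $\tau$ is an isometry. Divided by $a_p$, it expresses the orthogonal form of $V$ in terms of $L$ and $M$.
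\smallbreak

\noindent{\bf Relation to earlier work (Section~\ref{s:remarks}).}
The proof in \cite[\S\S3--5]{BS} extends the case $q=1$, studied by Hitchin \cite{H} for the complex group and by Schaposnik \cite{S2} for the real one. It reaches $L$ through auxiliary $U(p,p)$- and $Sp(2p,\mathbb R)$-Higgs bundles, and builds $M$ by modifying a pullback in diagonalizing frames. It then computes the extension class of $V$ with \v Cech cocycles, decides when the form extends by a Laurent expansion along a local eigenvector, and translates the answer into a condition on $L$ and $M$. None of these steps occurs here. The last two use the hypothesis that $a_{p-1}$ and $a_p$ have no common zero, which we can therefore drop. More recent work \cite{HM,F} describes the structure of Hitchin fibrations for general real forms through centralizer group schemes, but we know of no other proof of this explicit classification.

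The statement, the bundle $\ker\gamma$ and the curve $C$ are due to Baraglia and Schaposnik, and the short arguments on determinants and stability follow theirs. Our tools are classical. Lemma~\ref{spectral} is the correspondence of \cite{BNR} together with duality, written with leading coefficients as in \cite{BG}. Its application to $L$ is known, see \cite{S1,BS}. The operator defining $M$ is a matrix factorization \cite{E}, and the link between these and double covers goes back to \cite{K}. The fibre product which recovers $V$ imitates the gluing of a unimodular lattice from two orthogonal sublattices \cite{N}. It is close to the description of $V$ by meromorphic sections which is deduced from the extension class in \cite[\S5.1]{BS}.

\section{Higgs bundles and spectral curves}\label{s:higgs}

We fix $\Sigma$ of genus $g\geq 2$ and identify holomorphic bundles with their sheaves of sections. We write $EK^j$ for $E\otimes K^j$, omit pullbacks of $K$, and use the same symbol for a map or form and for its twists by line bundles.

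\subsection{Orthogonal Higgs bundles}\label{ss:def}
An \emph{orthogonal bundle} $E$ carries a non-degenerate symmetric form $Q_E$ with values in $\CO$. The Gram determinant makes $\det E$ an orthogonal line bundle, and an \emph{orientation} of $E$ is a section of $\det E$ of norm $1$.

An \emph{$O(p+q,p)$-Higgs bundle} $(V,W,\beta)$ consists of orthogonal bundles $V,W$ of ranks $p+q,p$ and a map $\beta:W\to VK$. Its transpose $\gamma:V\to WK$ is defined by $Q_V(\beta w,v)=Q_W(w,\gamma v)$. An \emph{$SO(p+q,p)$-Higgs bundle} has in addition an isometry $\det W\to\det V$. Isomorphisms are pairs of isometries preserving these data. As in \cite{BS}, the Higgs bundle is \emph{semistable} if $\deg V'+\deg W'\le0$ whenever $V'\subset V$ and $W'\subset W$ are isotropic subbundles with
\begin{equation}\label{inv}
\beta W'\subset V'K,\qquad \gamma V'\subset W'K .
\end{equation}
The Hitchin map sends $(V,W,\beta)$ to $a=(a_1,\dots,a_p)$, where $a_j\in H^0(\Sigma,K^{2j})$ and
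\[
\det(\xi-\gamma\beta)=P(\xi):=\xi^p+a_1\xi^{p-1}+\dots+a_p=\xi R(\xi)+a_p .
\]
Equivalently, the field $\left(\begin{smallmatrix}0&\beta\\ \gamma&0\end{smallmatrix}\right)$ on $V\oplus W$ has characteristic polynomial $\eta^qP(\eta^2)$. From now on $a$ is fixed and satisfies the following condition, which holds for every regular fibre in the sense of \cite{BS}.

\begin{Assumption}\label{ass}
The curve $S=\{P(\eta^2)=0\}\subset\Tot(K)$ is smooth.
\end{Assumption}

The $\eta$-derivative of $P(\eta^2)$ vanishes along $\eta=0$. So the Jacobian criterion shows that $a_p$ has simple zeros, and that the curves
\[
\bar S=\{P(\xi)=0\}\subset\Tot(K^2),\qquad C=\{\zeta^2=a_p\}\subset\Tot(K^p)
\]
are smooth. Let $\bar\pi,\pi_C$ be their projections to $\Sigma$, and let $D\neq\emptyset$ be the zero set of $a_p$. The zero schemes of $\zeta$ on $C$ and of $\xi$ on $\bar S$ both project isomorphically onto $D$. We denote their points over $x\in D$ by $r\in C$ and $r'\in\bar S$.

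\subsection{Orthogonal bundles on a spectral curve}
Let $N$ be a line bundle of positive degree, and let $F(y)=y^d+c_1y^{d-1}+\dots+c_d$, with $c_j\in H^0(\Sigma,N^j)$, define a smooth curve $\pi:Y\to\Sigma$ in $\Tot(N)$. Then
\[
A:=\pi_*\CO_Y=\CO\oplus N^{-1}y\oplus\dots\oplus N^{1-d}y^{d-1}.
\]
In particular $H^0(Y,\CO_Y)=\mathbb C$, so $Y$ is connected and $F$ is irreducible. Let $\lambda:A\to N^{1-d}$ take the coefficient of $y^{d-1}$.

\begin{Lemma}\label{spectral}
The assignment $(\mathcal E,Q)\mapsto(\pi_*\mathcal E,\lambda\circ Q,y)$ is an equivalence between orthogonal bundles of rank $k$ on $Y$ and triples $(E,b,\theta)$, where $E$ is a bundle of rank $dk$ on $\Sigma$, $b$ is a non-degenerate symmetric $N^{1-d}$-valued form on $E$, and $\theta:E\to E\otimes N$ is self-adjoint with $F(\theta)=0$.
\end{Lemma}

\begin{proof}
A map $\theta$ with $F(\theta)=0$ is an $A$-module structure on $E$, so it presents $E$ as the direct image of a coherent sheaf on $Y$. This sheaf is torsion-free, hence locally free because $Y$ is smooth.

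The pairing $\lambda(ff')$ on $A$ is perfect, since its matrix in the basis $y^j$ has ones on the antidiagonal and zeros above it. Given $b$, the rule
\[
\lambda\bigl(f\,Q(e,e')\bigr)=b(e,fe')\qquad(f\in A)
\]
therefore defines the unique $A$-bilinear form $Q$ with $\lambda\circ Q=b$, and $Q$ is symmetric. By the same rule, composition with $\lambda$ identifies $\mathcal Hom_A(E,A)$ with $\mathcal Hom_\CO(E,N^{1-d})$. Hence $Q$ is non-degenerate exactly when $b$ is.
\end{proof}

\section{The Cayley data: a line bundle on $\bar S$}\label{s:cayley}

We first apply Lemma~\ref{spectral} to $\bar S$. Since $P$ is irreducible, it annihilates a $K^2$-twisted endomorphism of a rank $p$ bundle exactly when it is the characteristic polynomial. Thus
\begin{equation}\label{W}
W=(\bar\pi_*L)K^{p-1},\qquad Q_W=\lambda\circ Q_L
\end{equation}
is an equivalence between orthogonal line bundles $L$ on $\bar S$ and rank $p$ orthogonal bundles $W$ with a self-adjoint map $\xi:W\to WK^2$ of characteristic polynomial $P$. For a Higgs bundle over $a$, we define $L$ by taking $\xi=\gamma\beta$.

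Sections $s$ of $WK$ are sections of $LK^p$, and evaluation at the zeros of $\xi$ gives the exact sequence
\begin{equation}\label{seqL}
0\longrightarrow WK^{-1}\xrightarrow{\ \xi\ }WK\xrightarrow{\ s\mapsto s(r')\ }\bigoplus_{x\in D}L_{r'}K_x^p\longrightarrow0 .
\end{equation}
For two such sections near $x\in D$ we have
\begin{equation}\label{value}
Q_W\bigl(R(\xi)s,s'\bigr)(x)=Q_L\bigl(s(r'),s'(r')\bigr).
\end{equation}
Indeed, write $Q_L(s,s')=f_0+\xi f_1$ with $f_0$ pulled back from $\Sigma$. Since $\lambda(R)=1$ and $\xi R=-a_p$ on $\bar S$, we get $Q_W(R(\xi)s,s')=f_0-a_p\lambda(f_1)$. So both sides of \eqref{value} equal $f_0(x)$.

\section{The Langlands data: an equivariant bundle on $C$}\label{s:langlands}

We next apply Lemma~\ref{spectral} to $C$, and show that a Higgs bundle supplies the input it requires.

\subsection{Equivariant bundles and factorizations}
An \emph{equivariant orthogonal bundle} on $C$ is an orthogonal bundle $M$ with an isometric involution $\sigma$ lifting $\zeta\mapsto-\zeta$. Let $M_r^-$ be the $(-1)$-eigenspace of $\sigma$ on $M_r$, a non-degenerate subspace. If $M$ has rank $q$ and every $M_r^-$ is a line, then $M$ has \emph{type $(q-1,1)$}. We write $\langle\ ,\ \rangle$ for the pairing of a bundle with its dual.

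\begin{Proposition}\label{factor}
Equivariant orthogonal bundles $M$ of rank $q$ on $C$ are equivalent to rank $q$ bundles $V_0$ on $\Sigma$ with symmetric maps
\[
Q_0:V_0\to V_0^*,\qquad Q_1:V_0^*\to V_0K^{2p},\qquad Q_1Q_0=a_p,\quad Q_0Q_1=a_p .
\]
Here $V_0$ consists of the invariant sections $n$ of $M$, and $V_0^*$ of the anti-invariant sections $m$ of $MK^p$. Both maps are multiplication by $\zeta$, and
\[
Q_M(n,n')=\langle n,Q_0n'\rangle,\qquad Q_M(m,m')=\langle Q_1m,m'\rangle .
\]
\end{Proposition}

\begin{proof}
By Lemma~\ref{spectral} an orthogonal bundle $M$ is a triple $(E,b,\zeta)$, and
\[
Q_M(e,e')=b(\zeta e,e')+b(e,e')\,\zeta .
\]
A lift $\sigma$ is a splitting $E=E^+\oplus E^-$ for which $\zeta$ is off-diagonal. By the formula, $\sigma$ preserves $Q_M$ exactly when it changes the sign of $b$, that is, when $E^\pm$ are $b$-isotropic. The form $b$ then amounts to an identification of $E^-K^p$ with the dual of $V_0:=E^+$. Finally, $\zeta$ is self-adjoint with square $a_p$ exactly when its components $Q_0,Q_1$ are as stated.
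\end{proof}

Away from the points $r$ the cover is unramified, so there $M=\pi_C^*(V_0,Q_0)$. Evaluating anti-invariant sections at the points $r$ gives the exact sequence
\begin{equation}\label{seqM}
0\longrightarrow V_0\xrightarrow{\ Q_0\ }V_0^*\xrightarrow{\ m\mapsto m(r)\ }\bigoplus_{x\in D}M_r^-K_x^p\longrightarrow0 .
\end{equation}

\subsection{The factorization defined by a Higgs bundle}
Let $(V,W,\beta)$ lie over $a$. In local orthonormal frames, the Cauchy--Binet formula expresses $(-1)^pa_p=\det(\gamma\beta)$ as the sum of the squares of the maximal minors of $\beta$. As $a_p$ has no multiple zero, these minors have no common zero, and $\beta$ is injective on every fibre. With $V_0=\ker\gamma$, we thus have two exact sequences of vector bundles, each the transpose of the other:
\begin{equation}\label{two}
0\to WK^{-1}\xrightarrow{\ \beta\ }V\xrightarrow{\ \delta\ }V_0^*\to0,\qquad
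0\to V_0\xrightarrow{\ \iota\ }V\xrightarrow{\ \gamma\ }WK\to0 .
\end{equation}
By Cayley--Hamilton, $P(\beta\gamma)\beta=\beta P(\gamma\beta)=0$, and likewise $\gamma P(\beta\gamma)=0$. We may therefore define $Q_0$ and $Q_1$ by
\begin{equation}\label{Q01}
Q_0=\delta\iota,\qquad \iota Q_1\delta=P(\beta\gamma).
\end{equation}
They are symmetric because $\delta=\iota^t$ and $\beta\gamma$ is self-adjoint. Both products equal $a_p$, because $P(\beta\gamma)\iota=a_p\iota$ and $\delta P(\beta\gamma)=a_p\delta$. We let $M$ be the bundle given by Proposition~\ref{factor}.

\section{Orthogonal Higgs bundles from their spectral data}\label{s:data}

Having attached $L$ and $M$ to a Higgs bundle, we now find the data which joins them. We treat $O(p+q,p)$ first, and then account for determinants and stability.

\subsection{The extension data}
By \eqref{two}, the maps $\gamma$ and $\delta$ induce isomorphisms
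\[
\coker(\gamma\beta)\xleftarrow{\ \sim\ }V/(\im\beta+\im\iota)\xrightarrow{\ \sim\ }\coker(\delta\iota).
\]
These cokernels were computed in \eqref{seqL} and \eqref{seqM}. So there are unique linear isomorphisms $\tau_x:M_r^-\to L_{r'}$ such that
\begin{equation}\label{tau}
(\gamma v)(r')=\tau_x\bigl((\delta v)(r)\bigr)
\end{equation}
for all sections $v$ of $V$ near $x$. In particular $M$ has type $(q-1,1)$. Next, apply \eqref{CH} to $v$ and pair with $v'$. Since $Q_V(P(\beta\gamma)v,v')=\langle Q_1\delta v,\delta v'\rangle$, the result is
\begin{equation}\label{key}
a_p\,Q_V(v,v')=Q_M(\delta v,\delta v')-Q_W\bigl(R(\xi)\gamma v,\gamma v'\bigr).
\end{equation}
The left side vanishes at $x\in D$. By \eqref{value} and \eqref{tau}, this says that $\tau_x$ is an isometry.

\begin{Proposition}\label{glue}
The assignment $(V,W,\beta)\mapsto(L,M,\tau)$ is an equivalence between $O(p+q,p)$-Higgs bundles over $a$ and triples consisting of an orthogonal line bundle $L$ on $\bar S$, an equivariant orthogonal bundle $M$ of type $(q-1,1)$ on $C$, and isometries $\tau_x:M_r^-\to L_{r'}$ for $x\in D$.
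\end{Proposition}

\begin{proof}
Given a triple, take $(W,\xi)$ from \eqref{W} and $(V_0,Q_0,Q_1)$ from Proposition~\ref{factor}. Define a locally free sheaf of rank $p+q$ by
\begin{equation}\label{V}
V=\bigl\{(s,m)\in WK\oplus V_0^*\ :\ s(r')=\tau_x\bigl(m(r)\bigr)\text{ for all }x\in D\bigr\}.
\end{equation}
Let $\gamma,\delta$ be the two projections, and put $\beta u=(\xi u,0)$ and $\iota n=(0,Q_0n)$. Then the sequences \eqref{two} are exact, by \eqref{seqL} and \eqref{seqM}.

As the $\tau_x$ are isometries, \eqref{value} shows that the right side of \eqref{key} vanishes on $D$. It is thus divisible by $a_p$, and \eqref{key} defines a holomorphic symmetric form $Q_V$. From $\xi R(\xi)=-a_p$ and $Q_1Q_0=a_p$ we obtain
\[
Q_V(\beta u,v)=Q_W(u,\gamma v),\qquad Q_V(\iota n,v)=\langle n,\delta v\rangle .
\]
A vector in the radical of $Q_V$ on a fibre is killed by $\delta$, by the second equation, so it has the form $\beta u$. Then $u=0$ by the first equation, since $\gamma$ is onto. Hence $Q_V$ is non-degenerate, $\gamma=\beta^t$ and $\delta=\iota^t$. Moreover
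\[
\gamma\beta=\xi,\qquad\delta\iota=Q_0,\qquad P(\beta\gamma)(s,m)=\bigl(P(\xi)s,\,a_pm\bigr)=\iota Q_1m .
\]
So $(V,W,\beta)$ lies over $a$, and comparison with \eqref{Q01} and \eqref{tau} shows that its triple is the given one.

If instead we start from a Higgs bundle, then $(\gamma,\delta)$ maps its bundle $V$ into \eqref{V}, by \eqref{tau}. This map intertwines the two maps $\beta$ and the two maps $\delta$, so it is an isomorphism of extensions of $V_0^*$ by $WK^{-1}$. It is an isometry by \eqref{key}. Both constructions, and these two identifications, are natural with respect to isomorphisms.
\end{proof}

\subsection{Determinants}

\begin{Proposition}\label{det}
Under Proposition~\ref{glue}, isometries $\det W\to\det V$ correspond naturally and bijectively to orientations of $M$.
\end{Proposition}

\begin{proof}
Where $\zeta\ne0$, the bundle $\pi_C^*V$ is the orthogonal sum of $\pi_C^*\im\beta$ and $M$. Since $\Lambda^p\beta$ multiplies Gram determinants by $\det(\gamma\beta)=(i^p\zeta)^2$, we have there an isometry
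\[
\mu:\pi_C^*\det W\otimes\det M\to\pi_C^*\det V,\qquad w\otimes o\mapsto(i^p\zeta)^{-1}(\Lambda^p\beta)(w)\wedge o .
\]
In unit frames near $r$ it is a constant $\pm1$, so it extends over $C$. Thus $o\mapsto\mu(\,\cdot\otimes o)$ is a bijection from orientations of $M$ to isometries $\pi_C^*\det W\to\pi_C^*\det V$.

It remains to see that all these isometries descend to $\Sigma$. An orientation satisfies $\sigma o=\pm o$ on the connected curve $C$, and the sign is $\det(\sigma|_{M_r})=-1$. As $\zeta$ also changes sign, $\mu(\,\cdot\otimes o)$ is invariant, and so descends.
\end{proof}

\subsection{Stability}

\begin{Proposition}\label{stab}
A Higgs bundle over $a$ is semistable if and only if every $\sigma$-invariant isotropic subbundle of $M$ has degree at most $0$.
\end{Proposition}

\begin{proof}
If isotropic subbundles $V',W'$ satisfy \eqref{inv}, then $W'$ is a proper $\gamma\beta$-invariant subbundle of $W$, so $W'=0$ because $P$ is irreducible. The pairs to be tested are therefore exactly the pairs $(V',0)$ with $V'\subset V_0$ isotropic.

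Taking invariant sections sends an invariant isotropic subbundle $M'\subset M$ to an isotropic subbundle $V'\subset V_0$. The inverse operation is to saturate $\pi_C^*V'$ in $M$, since subbundles are determined away from the ramification. Now $M'_r$ is isotropic, so it does not contain the non-degenerate line $M_r^-$, and $\sigma$ acts trivially on it. Averaging a frame of $M'$ near $r$ then gives an invariant frame. Hence $M'\cong\pi_C^*V'$ and $\deg M'=2\deg V'$.
\end{proof}

Together these propositions give the theorem of Baraglia and Schaposnik, with no condition on the common zeros of $a_{p-1}$ and $a_p$.

\begin{Theorem}\label{main}
Let $a$ satisfy Assumption~\ref{ass}. Semistable $SO(p+q,p)$-Higgs bundles in the Hitchin fibre over $a$ correspond to triples $(L,M,\tau)$, where:
\begin{itemize}
\item[(I)] $L\in{\rm Jac}(\bar S)[2]$ is an orthogonal line bundle on $\bar S$.
\item[(II)] $M$ is an oriented equivariant orthogonal bundle on $C$, of rank $q$ and type $(q-1,1)$, whose invariant isotropic subbundles all have degree at most $0$.
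\item[(III)] $\tau$ consists of an isometry $\tau_x:M_r^-\to L_{r'}$ for each zero $x$ of $a_p$.
\end{itemize}
The Higgs bundles of $(L,M,\tau)$ and $(L',M',\tau')$ are isomorphic exactly when $\tau'=\pm\,\psi\circ\tau\circ\varphi^{-1}$ for some isomorphisms $\psi:L\to L'$ and $\varphi:M\to M'$ of the structures in {\rm(I)} and {\rm(II)}.
\end{Theorem}

\begin{proof}
Propositions~\ref{glue}, \ref{det} and~\ref{stab} give an equivalence under which isomorphisms of Higgs bundles are the pairs $(\psi,\varphi)$ with $\tau'=\psi\circ\tau\circ\varphi^{-1}$. An overall sign is absorbed by replacing $\psi$ with $-\psi$.
\end{proof}

\begin{Remark}
The orientation is part of (II), so $\varphi$ preserves it. Without this requirement the same criterion describes isomorphism of the underlying $O(p+q,p)$-Higgs bundles, by Proposition~\ref{glue}.
\end{Remark}

\section{Concluding remarks}\label{s:remarks}

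\subsection{Comparison with the original data}
Our bundles $L$ and $M$ are those of \cite{BS}. For $L$, Lagrange interpolation gives $\lambda(f)=\sum_jf(\xi_j)/P'(\xi_j)$ wherever the roots $\xi_j$ of $P$ are distinct, and this is the relative duality pairing used there. The bundle $M$ is characterized there by having invariant direct image $(V_0,Q_0)$.

The maps $\tau_x$ agree as well. In \cite[\S5.1]{BS} one writes the value of $\iota(\zeta m)$ at $x$ as $\beta u$, and sends $m(r)$ to $u(r')/a_{p-1}(x)$. If $m=\delta v$, then \eqref{CH} gives $u=R(\xi)\gamma v$ at $x$, so $u(r')=a_{p-1}(x)\,(\gamma v)(r')$ and we recover \eqref{tau}. The factor $a_{p-1}(x)$ thus comes from passing from the cokernel of $\gamma\beta$ at $x$ to its kernel, a step which our proof does not take.

\subsection{Further fibres}
For $p\ge2$, Theorem~\ref{main} covers fibres which are excluded in \cite{BS}. Examples are those over $a=(0,\dots,0,a_p)$, where $a_p$ has simple zeros. For $p=2$ these consist of conformal $SO(2+q,2)$-Higgs bundles, meaning that ${\rm tr}(\gamma\beta)=0$.

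\end{document}
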